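# A short proof of the phase transitions for low moments of critical holomorphic chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Zhang determined the low moments of the secular coefficients of critical non-Gaussian holomorphic chaos and found two phase transitions. We give a short, self-contained proof of both of their main theorems, with upper and lower bounds in every regime. The logarithmic correction comes from one identity for fractional moments. No barrier event, ballot theorem, change of measure, Berry–Esseen estimate or chaining argument is needed, and the Gaussian case is not assumed.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. rotation-invariant complex random variables with $\mathbb E|X|^2=1$. Define $A_N$ by

$$\sum_{N\ge0}A_Nz^N=\exp\Big(\sum_{k\ge1}\frac{X_k}{\sqrt k}z^k\Big).$$

For $0<q\le1$ and $T\ge1$ put

$$\ell(T)=\big(1+(1-q)\sqrt{\log T}\big)^{-q}.$$

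Implied constants, and the positive constants $c,C$, depend only on $q$ and the law of $X$.

**Theorem.** The following hold as $N\to\infty$.

**(a)** If $0<q\le1$ and $\mathbb Ee^{2q|X|}<\infty$, then
$$\mathbb E|A_N|^{2q}\asymp\ell(N).$$

**(b)** If $0<q\le1$ and $\mathbb P(|X|>u)\asymp e^{-2qu}$ for $u\ge0$, then
$$\mathbb E|A_N|^{2q}\asymp N^{1-q+q^2/2}\,\ell(N).$$

**(c)** If $0<\gamma<2q$ and $\mathbb P(|X|>u)\asymp e^{-\gamma u}$ for $u\ge0$, then
$$\mathbb E|A_N|^{2q}\asymp N^{1/2-q}(2q/\gamma)^{2qN}.$$

**(d)** If $q>0$, $0<p<1$ and $\mathbb P(|X|>u)=\exp(-(u/c_p)^p)$, where $c_p=(2\Gamma(2/p)/p)^{-1/2}$, then
$$\mathbb E|A_N|^{2q}\sim(2\pi)^{1/2-q}\sqrt{\frac{2q}p}\Big(\frac{2qc_p^p}{pe^{1-p}}\Big)^{2qN/p}N^{1/2-q+2qN(1/p-1)}.$$

This contains Theorems 1.3 and 1.4 of Gu and Zhang [GZ], with the same dependence of the constants. The hypotheses here are slightly weaker. In (a), they assume $\mathbb Ee^{\gamma|X|}<\infty$ for some $\gamma>2q$. In (b) and (c), they take a shifted exponential law of unit variance and $q\le1$. (The explicit shift printed in [GZ] gives unit variance only for $\gamma\le\sqrt2$. We follow their standing assumption $\mathbb E|X|^2=1$.)

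### Previous work

For Gaussian $X$, part (a) is due to Soundararajan and Zaman [SZ], who obtained it uniformly in $q$ by adapting Harper's work [Har] on random multiplicative functions. See also Najnudel, Paquette and Simm [NPS]. The factor $\sqrt{\log N}$ is the Seneta–Heyde normalization of critical chaos [AS, DRSV].

The proof of (a) in [GZ] uses barrier events, ballot estimates, several changes of measure, and Berry–Esseen estimates in one and two dimensions. For (b), the argument is repeated on short arcs and combined with generic chaining.

There are shorter proofs of the upper bound in Harper's theorem. Gorodetsky and Wong [GW] quote a Gaussian coupling and the known moment bound for critical chaos. Hamdan [Ham] uses barriers, chaining and Gaussian approximation. Neither argument gives the lower bound.

The recent preprints [P1, P2] concern limit laws and almost sure bounds for the present model. Their full texts were not available to me, and I claim no priority for the small extensions in the statement above.

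### What is new

The contribution is the proof, which has four simplifications.

1. **The critical estimate (§2).** Both bounds follow from identity (3), used at an exponent $1-\delta$ with $\delta\asymp(\log T)^{-1/2}$. This replaces the barrier method, even in the Gaussian case.
2. **Universality (§3).** Lindeberg's replacement method has summable *relative* errors for fractional moments of the mass. This replaces all the normal approximation.
3. **One proof for (a) and (b) (§4).** Both follow by integrating the same estimates against the law of $|X_1|$.
4. **Heavy tails (§5).** The lower bounds in (c) and (d) follow at once from subharmonicity.

Several ingredients are borrowed. The field in §2 is that of Bacry and Muzy [BM]. Studying $y^h+y'^h-(y+y')^h$ as $h\uparrow1$ is Kahane's method for deciding whether a cascade degenerates [KP], which Barral and Jin [BJ] adapted to this field. Here it is made to give the sharp rate of degeneration. The discounted sum in our lower bound is similar in spirit to an identity for Fisher–KPP fronts in [BBD]. The passage from coefficients to mass follows [Har, SZ], with the single cutoff of [NPS, GW]. Conditioning on $|X_1|$ to localize the mass on a short arc is from [GZ].

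Only textbook facts are used without proof.

## 2. The critical estimate

For a continuous centred Gaussian field $\phi$ on a finite union of compact intervals, write

$$M^\phi(dt)=\exp\big(\phi(t)-\tfrac12\mathbb E\phi(t)^2\big)\,dt.$$

We begin with a form of Kahane's interpolation [K].

**Lemma 1.** Let $f(y_1,y_2)$ be either $y_1^q$, with $0<q\le1$, or $\sqrt{y_1y_2}$. Let $I_1,I_2$ be intervals. If the covariances $R_0,R_1$ of two fields $\phi_0,\phi_1$ on $I_1\cup I_2$ satisfy $|R_1-R_0|\le B$, then the two values of $\mathbb Ef(M^{\phi_i}(I_1),M^{\phi_i}(I_2))$ differ by a factor of at most $e^{B/2}$.

*Proof.* Take the fields independent, and let $\mu_u$ be the measure associated with $\sqrt{1-u}\,\phi_0+\sqrt u\,\phi_1$. Gaussian integration by parts gives

$$\frac d{du}\mathbb Ef(\mu_u(I_1),\mu_u(I_2))=\frac12\sum_{i,j}\mathbb E\Big[\partial_{ij}f\iint_{I_i\times I_j}(R_1-R_0)\,d\mu_u\,d\mu_u\Big].$$

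The first-order terms cancel because of the normalization. In both cases $\sum_{i,j}|\partial_{ij}f|\,y_iy_j\le f$. Hence $|\frac d{du}\log\mathbb Ef|\le B/2$. (One may carry this out for Riemann sums, which converge in $L^2$, and then pass to the limit.) ∎

For $T\ge1$ let

$$C_T(t)=(1-|t|)_++\int_{1/T}^1(u-|t|)_+\,\frac{du}{u^2}.$$

Explicitly,

$$C_T(t)=\begin{cases}\log T+1-T|t|,&|t|\le1/T,\\ \log(1/|t|),&1/T\le|t|\le1.\end{cases}\tag{1}$$

Each function $(u-|t|)_+$ is positive definite, and $C_T$ is Lipschitz. So there is a continuous stationary centred Gaussian field $\phi_T$ with covariance $2C_T$. Put $M_T=M^{\phi_T}$. We use two properties.

**Monotonicity.** For $T'\ge T$, the difference $C_{T'}-C_T$ is positive definite. Thus $\phi_{T'}$ can be realized as $\phi_T$ plus an independent field. By conditional Jensen, for $0<q\le1$ the moment $\mathbb EM_T[0,1]^q$ is nonincreasing in $T$ and at most $1$.

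**Scaling.** For $1/T\le s\le1$ and $|t|\le1$, (1) gives $C_T(st)=\log(1/s)+C_{sT}(t)$. Therefore, jointly over intervals $I\subset[0,1]$,

$$M_T(sI)\overset d=W_s\,M_{sT}(I),\qquad \mathbb EW_s^q=s^{2q-q^2}.\tag{2}$$

Here $W_s=s^2e^Z$, where $Z$ is an independent centred Gaussian of variance $2\log(1/s)$.

**Proposition 2.** For $0<q\le1$ and $T\ge1$, we have $\mathbb EM_T[0,1]^q\asymp\ell(T)$.

*Proof.* The case $q=1$ is trivial, so let $q<1$. Put

$$m_n(h)=\mathbb EM_{2^n}[0,1]^h,\qquad Y_n=M_{2^n}[0,\tfrac12],\qquad Y_n'=M_{2^n}[\tfrac12,1].$$

By monotonicity it suffices to show $m_n(q)\asymp n^{-q/2}$ for large $n$.

For $0<h<1$, let $\Delta_h(y,y')=y^h+y'^h-(y+y')^h$. Stationarity and (2) with $s=1/2$ give, for $n\ge1$,

$$\boxed{\,d_n(h):=\mathbb E\Delta_h(Y_n,Y_n')=2^{(1-h)^2}m_{n-1}(h)-m_n(h).\,}\tag{3}$$

Write $h=1-\delta$. We need the elementary inequalities

$$\delta\min(y,y')^h\le\Delta_h(y,y')\le\min(y,y')^h,\tag{4}$$

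$$\Delta_h(y,y')\le6\delta\,(yy')^{h/2}\qquad(\delta\le\tfrac12).\tag{5}$$

To check them, suppose $y\le y'$. The upper bound in (4) is clear. Since $\Delta_h$ increases in $y'$, it is at least $(2-2^h)y^h\ge\delta y^h$. For (5), normalize $y+y'=1$. Then

$$\Delta_h=y^h(1-y^\delta)+y'^h(1-y'^\delta)\le\delta\big(y^h\log(1/y)+2y\big)\le4\delta y^{h/2},$$

and (5) follows because $y'\ge1/2$.

**Upper bound.** Take $\delta=n^{-1/2}$, with $n$ so large that $h\ge\max(q,\frac12)$. Summing (3) and using $2^{\delta^2}-1\le\delta^2$, we get

$$\sum_{j=1}^nd_j(h)\le n\delta^2+m_0(h)\le2.$$

Hence some $1\le j\le n$ has $d_j(h)\le2\delta^2$. By (4), $\mathbb E\min(Y_j,Y_j')^h\le2\delta$. Now use (3) at the exponent $q$. Monotonicity, (4) and Jensen give

$$\big(2^{(1-q)^2}-1\big)m_n(q)\le d_j(q)\le\mathbb E\min(Y_j,Y_j')^q\le(2\delta)^{q/h}\le(2\delta)^q.$$

Thus $m_n(q)\ll n^{-q/2}$ for every fixed $q\in(0,1)$.

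**Lower bound.** Put $u_n=m_n(\frac12)^2$ and $v_n=\mathbb E\sqrt{Y_nY_n'}\le1$. We claim that

$$v_n\le\tfrac12v_{n-1}+8u_n\qquad(n\ge1).\tag{6}$$

Let $Q_1,\dots,Q_4$ be the $M_{2^n}$-masses of the four quarters of $[0,1]$, in order. Then

$$\sqrt{Y_nY_n'}\le\sqrt{Q_2Q_3}+\sqrt{Q_1(Q_3+Q_4)}+\sqrt{Q_2Q_4}.$$

The first term has mean $v_{n-1}/2$, by stationarity and (2). Each of the other terms involves two intervals at distance $1/4$. Between such intervals the covariance lies in $[0,2\log4]$. By Lemma 1, making the fields on the two intervals independent changes the mean by a factor of at most $4$. After this change the mean is at most $u_n$. This proves (6).

We know that $u_j$ is nonincreasing and that $u_j\ll j^{-1/2}$. Iterating (6) therefore gives

$$v_j\ll j^{-1/2}\quad(j\ge1),\qquad v_j\le2^{n-j}+16u_n\quad(j\ge n).$$

Now take $\delta=\varepsilon n^{-1/2}$ with $0<\varepsilon\le1/2$, and $h=1-\delta$. Multiply (3) at index $j$ by $2^{-\delta^2j}$ and sum. The sum telescopes, so Jensen and (5) give

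$$u_0\le m_0(h)=\sum_{j\ge1}2^{-\delta^2j}d_j(h)\le6\delta\sum_{j\ge1}2^{-\delta^2j}v_j^h.$$

Split the last sum at $n$. Since $u_0>0$ and $n^\delta\ll1$, we obtain, with absolute constants,

$$1\ll\delta\sqrt n+\delta+\delta^{-1}u_n^h\ll\varepsilon+\delta^{-1}u_n^h.$$

Fix $\varepsilon$ small enough. Then $u_n\gg\delta^{1/h}\ge\delta^{1+2\delta}\gg n^{-1/2}$. Finally, Cauchy–Schwarz and the upper bound at $1-q$ give

$$n^{-1/2}\ll u_n\le m_n(q)\,m_n(1-q)\ll m_n(q)\,n^{-(1-q)/2}.$$

Hence $m_n(q)\gg n^{-q/2}$. ∎

## 3. The mass for general inputs

Throughout §§3–4 we assume

$$0<q\le1,\qquad\mathbb Ee^{3q|X|/2}<\infty.\tag{H}$$

This holds in both (a) and (b). Put $\alpha=q-q^2/2$ and

$$F_K(z)=\exp\Big(\sum_{k=2}^K\frac{X_k}{\sqrt k}z^k\Big),\qquad U_x(z)=e^{x(z-1)}.$$

Note that $F_K$ omits $X_1$.

**Lemma 3.** Uniformly in $K$, in $0<r\le1$ and in the interval $I$, the moment

$$\mathbb E\Big(\int_I|F_K(re^{i\theta})|^2\,d\theta\Big)^q$$

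changes by a bounded factor when the $X_k$ are replaced by independent standard complex Gaussians.

*Proof.* Replace the variables one at a time. At step $k$, condition on all the other variables. We must compare $\mathbb Eg(\sigma X)$ with $\mathbb Eg(\sigma G)$, where $G$ is a standard complex Gaussian, $\sigma=r^k/\sqrt k\le1/\sqrt2$, and

$$g(w)=\Big(\int e^{2\Re(we^{ik\theta})}\,\mu(d\theta)\Big)^q$$

for a finite positive measure $\mu$.

Regard $w$ as a point of $\mathbb R^2$. Each partial derivative of order $j$ of the integral is at most $2^j$ times the integral in absolute value. Hence the third derivatives of $g$ at $w$ are $O(g(w))$. Also

$$e^{-2q|w|}g(0)\le g(w)\le e^{2q|w|}g(0).$$

By rotation invariance, $X$ and $G$ have the same mean and covariance matrix. Taylor's theorem and (H) therefore give

$$|\mathbb Eg(\sigma X)-\mathbb Eg(\sigma G)|\ll\sigma^3g(0)\,\mathbb E\big[|X|^3e^{\sqrt2q|X|}+|G|^3e^{\sqrt2q|G|}\big]\ll k^{-3/2}g(0).$$

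Both expectations on the left are $\gg g(0)$. So each is at most $1+Ck^{-3/2}$ times the other. Remove the conditioning, and note that $\prod_k(1+Ck^{-3/2})<\infty$. ∎

For an entire function $f=\sum a_nz^n$, write

$$\mathcal N_r(f)=\frac1{2\pi}\int_{-\pi}^\pi|f(re^{i\theta})|^2\,d\theta=\sum_{n\ge0}|a_n|^2r^{2n}.$$

**Proposition 4.** Let $K\ge2$, $\frac12\le r\le1$ and $T=\min(K,1/(1-r))$. Uniformly in these parameters and in $0\le x\le T^2-1$,

$$\mathbb E\,\mathcal N_r(U_xF_K)^q\asymp e^{-2qx(1-r)}\,T^q\,(1+x)^{-\alpha}\,\ell\Big(\frac T{\sqrt{1+x}}\Big).$$

*Proof.* For Gaussian inputs, the field $\log|F_K(re^{i\theta})|^2$ is stationary and Gaussian. Its covariance at distance $|t|\le1$ is

$$2\sum_{k=2}^K\frac{r^{2k}\cos kt}k=2\log S+O(1)=2C_T(t)+O(1),\qquad S=\min(T,1/|t|).$$

Indeed, $r^{2k}\cos kt=1+O(k/S)$ for $k\le S$. The remaining sum is empty if $S=K$. It is $O(1)$ by a geometric series if $S=1/(1-r)$, and by partial summation if $S=1/|t|$.

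Put $s=(1+x)^{-1/2}\in[1/T,1]$. Lemma 3, Lemma 1, (2) and Proposition 2 now give, for our inputs,

$$\mathbb E\Big(\int_0^s|F_K(re^{i\theta})|^2\,d\theta\Big)^q\asymp T^q\,\mathbb EM_T[0,s]^q\asymp T^qs^{2\alpha}\ell(sT).\tag{7}$$

By rotation invariance, the same holds on every interval of length $s$. For $|\theta|\le\pi$,

$$\mathbf 1_{[0,s]}(\theta)\ll e^{2x(1-r)}|U_x(re^{i\theta})|^2=e^{-2xr(1-\cos\theta)}\ll e^{-c\theta^2/s^2}.\tag{8}$$

The lower bound follows from (7) and (8). For the upper bound, cover $[-\pi,\pi]$ by the intervals $[js,(j+1)s]$. On the $j$th of these, the weight in (8) is $\ll e^{-cj^2}$. Apply subadditivity of $y\mapsto y^q$, then (7), and sum over $j$. ∎

## 4. Proof of (a) and (b)

Write $[z^N]f$ for the coefficient of $z^N$ in $f$, and define

$$\Psi_N(x)=\mathbb E\big|[z^N]U_xF_N\big|^{2q}.$$

Condition on $X_1=xe^{i\tau}$ and substitute $z\mapsto e^{-i\tau}z$. By rotation invariance,

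$$\mathbb E|A_N|^{2q}=\int\Psi_N\,d\nu,\qquad\nu(dx)=e^{2qx}\,\mathbb P(|X|\in dx).\tag{9}$$

**Proposition 5.** Assume (H). For large $N$, uniformly in $x\ge0$:

- **(i)** $\Psi_N(x)\gg(1+x)^{-\alpha}\ell(N)$ if $x\le N/4$.
- **(ii)** $\Psi_N(x)\ll(1+x)^{-\alpha}\ell(N)$ if $x\le2N$ and $|x-N|\ge N^{6/7}$.
- **(iii)** $\Psi_N(x)\ll(1+x)^{-q/2}$ for all $x$.
- **(iv)** $\Psi_N(x)\ll e^{-qx/4}$ if $x\ge2N$.

*Proof of (i).* Write $f=U_xF_N=\sum a_nz^n$. Then

$$a_N=V+V',\qquad V=\sum_{N/2<k\le N}\frac{X_k}{\sqrt k}\,a_{N-k}.$$

Both $V'$ and the coefficients $a_{N-k}$ in this sum depend only on the variables of index at most $N/2$. Condition on these variables.

Conditionally, $V$ is symmetric. Since $|V|\le\max|V'\pm V|$, we have $\mathbb E|V|^{2q}\le2\mathbb E|V+V'|^{2q}$. Expanding the fourth power gives $\mathbb E|V|^4\ll(\mathbb E|V|^2)^2$, so Hölder gives $\mathbb E|V|^{2q}\gg(\mathbb E|V|^2)^q$. Removing the conditioning,

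$$\Psi_N(x)\gg N^{-q}\,\mathbb E\Big(\sum_{n<N/2}|a_n|^2\Big)^q.$$

Let $r=1-D/N$, where $D\ge1$ is a constant. Then

$$\mathcal N_r(f)\le\sum_{n<N/2}|a_n|^2+e^{-D}\mathcal N_1(f).$$

Take $q$th powers and apply Proposition 4 at both radii. For $x\le N/4$ and $N$ large in terms of $D$, this yields

$$\mathbb E\Big(\sum_{n<N/2}|a_n|^2\Big)^q\ge\big(cD^{-q}e^{-qD/2}-Ce^{-qD}\big)N^q(1+x)^{-\alpha}\ell(N),$$

with $c,C$ independent of $D$. Choose $D$ so that the first factor is positive.

*Two preliminary bounds.* By Jensen and (H), $\mathbb Ee^{t|X|}\le e^{Ct}$ for $0\le t\le3q/2$. So, whenever $r^k/\sqrt k\le3/4$ for $2\le k\le K$,

$$\mathbb E\max_{|z|=r}|F_K(z)|^{2q}\le\exp\Big(C\sum_{k=2}^K\frac{r^k}{\sqrt k}\Big).\tag{10}$$

Next we show that there is a constant $K_0\ge2$ such that, for $K_0\le K\le N$,

$$\Psi_N(x)\ll\mathbb E\big|[z^N]U_xF_K\big|^{2q}+K^{-q}\,\mathbb E\,\mathcal N_1(U_xF_K)^q.\tag{11}$$

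Let $B_m=[z^m]\exp(\sum_{k>K}X_kz^k/\sqrt k)$ and $b_m=\mathbb E|B_m|^2$. Distinct monomials in the $X_k$ are orthogonal. Thus the $B_m$ are orthogonal, and

$$\sum_{m\ge0}b_mz^m=\prod_{k>K}P(z^k/k),\qquad P(w)=\sum_{j\ge0}\frac{\mathbb E|X|^{2j}}{j!^2}w^j=1+w+\cdots.$$

By (H), $P$ has a positive radius of convergence. Choose $K_0$ with $1/K_0$ smaller than this radius. Applying $z\,d/dz$ to the product shows that, coefficient by coefficient,

$$\sum_mmb_mz^m\le\Big(\sum_{k>K}z^kP'(z^k/k)\Big)\sum_mb_mz^m.$$

Each coefficient of the bracket is at most $P'(1/K)\ll1$, because each term of $P'$ contributes to a given power of $z$ for at most one $k$. Hence, for $m>K$,

$$mb_m\ll\sum_{i<m}b_i\le\prod_{K<k\le m}P(1/k)\ll m/K.$$

Also $b_0=1$ and $b_1=\dots=b_K=0$. So $b_m\ll1/K$ for all $m\ge1$. Given $X_2,\dots,X_K$, the second moment of $[z^N]U_xF_N$ is therefore

$$\sum_{m=0}^Nb_m\big|[z^{N-m}]U_xF_K\big|^2\ll\big|[z^N]U_xF_K\big|^2+K^{-1}\mathcal N_1(U_xF_K).$$

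Conditional Jensen and subadditivity prove (11).

*Proof of (ii).* Take $K=\lceil N^{5/9}\rceil$ in (11). Since $K/\sqrt{1+x}\gg N^{1/18}$, Proposition 4 bounds the second term by $O((1+x)^{-\alpha}\ell(N))$.

For the first term, use Cauchy's estimate on the circle of radius $r=e^{\pm1/K}$, with the sign of $N-x$. Since $x\le K^2$,

$$\big|[z^N]U_xF_K\big|\le r^{-N}e^{x(r-1)}\max_{|z|=r}|F_K|\ll e^{-|N-x|/K}\max_{|z|=r}|F_K|.$$

For large $K$ the bound (10) applies: $r^k\le e$ handles $k\ge14$, and $r^k\to1$ handles $2\le k\le13$. The first term of (11) is thus

$$\ll\exp\big(-2qN^{6/7}/K+C\sqrt K\big)\ll N^{-1},$$

because $K^{3/2}\asymp N^{5/6}$ and $5/6<6/7$. This is negligible, as $\alpha\le1/2$.

*Proof of (iii).* Take $K=K_0$ in (11). Both terms are at most $\mathbb E\,\mathcal N_1(U_xF_{K_0})^q$. By (10) and (8), this is $\ll\mathcal N_1(U_x)^q\ll(1+x)^{-q/2}$.

*Proof of (iv).* Cauchy's estimate on $|z|=1/2$ and (10) give $\Psi_N(x)\ll(2^Ne^{-x/2})^{2q}\le e^{-qx/4}$ for $x\ge2N$. ∎

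**Proof of (a).** The measure $\nu$ in (9) is finite, and (ii)–(iv) give $\sup_x\Psi_N(x)\ll\ell(N)$. This proves the upper bound. Since $\mathbb E|X|^2=1$, we have $\nu[0,1]>0$, so (i) proves the lower bound. ∎

**Proof of (b).** The tail assumption gives a constant $L$ such that $\nu(u,u+L]\asymp1$ for all $u\ge0$. We may therefore integrate the bounds of Proposition 5 over blocks of length $L$.

Part (i) shows that (9) is $\gg N^{1-\alpha}\ell(N)$. The range in (ii) contributes $O(N^{1-\alpha}\ell(N))$, and the range in (iv) contributes $O(1)$. By (iii), the remaining window $|x-N|<N^{6/7}$ contributes $O(N^{6/7-q/2})$. This is negligible because

$$1-\alpha+\frac q2=1-\frac{q(1-q)}2\ge\frac78>\frac67.$$

As $1-\alpha=1-q+q^2/2$, this proves (b). ∎

## 5. Proof of (c) and (d)

In case (c), integrating the tail gives $\mathbb E|X|^s\asymp\gamma^{-s}\Gamma(1+s)$ uniformly in $s>0$. In case (d), it gives $\mathbb E|X|^s=c_p^s\,\Gamma(1+s/p)$. By Stirling's formula, the assertions of (c) and (d) hold with $X^N/N!$ in place of $A_N$. It remains to compare the moments of these two variables.

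**Lower bound.** Replace $X_k$ by $\zeta X_k$ for every $k\ge2$. Then $A_N$ becomes a polynomial in $\zeta$ with constant term $X_1^N/N!$. Its law is unchanged when $|\zeta|=1$. Every positive power of the modulus of a polynomial is subharmonic, so averaging over $|\zeta|=1$ gives

$$\mathbb E|A_N|^{2q}\ge\mathbb E|X^N/N!|^{2q}.\tag{12}$$

**Upper bound.** Put $\kappa=\max(1,2q)$ and $\|Z\|=(\mathbb E|Z|^{2q})^{1/\kappa}$. This functional is subadditive, and it is multiplicative on independent factors. Let $w_n=\|X^n/n!\|$. Expand $A_N$ into monomials and bound each factor $1/\sqrt k$ by $1$. We obtain

$$\|A_N\|\le w_N+\sum_{j=1}^Nw_{N-j}\,t_j,\qquad t_j=\sum_{2n_2+3n_3+\cdots=j}\ \prod_{k\ge2}w_{n_k}.\tag{13}$$

*Case (c).* Here $w_n\asymp(1+n)^\beta\lambda^n$, where $\lambda=(2q/\gamma)^{2q/\kappa}>1$ and $\beta=(\frac12-q)/\kappa\in[-\frac12,\frac12]$. Hence

$$w_{N-j}/w_N\ll(1+j)\lambda^{-j}.$$

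The series

$$1+\sum_{j\ge1}t_jz^j=\prod_{k\ge2}\sum_{n\ge0}w_nz^{kn}$$

converges for $|z|<\lambda^{-1/2}$. Since $\lambda^{-1}<\lambda^{-1/2}$, it follows that $\sum_j(1+j)t_j\lambda^{-j}<\infty$. So (13) gives $\|A_N\|\ll w_N$. With (12), this proves (c).

*Case (d).* Here Stirling's formula gives $w_n/w_{n-1}\asymp n^a$ for $n\ge1$, where $a=2q(1/p-1)/\kappa>0$. In particular $w_n\le(CN^a)^n$ for $n\le N$. The sum defining $t_j$ has at most $2^j$ terms, and each has $\sum_kn_k\le j/2$. Also $N!/(N-j)!\ge(N!)^{j/N}\ge(N/e)^j$. Hence, for $1\le j\le N$,

$$t_j\le(CN^{a/2})^j,\qquad w_{N-j}/w_N\le(CN^{-a})^j.$$

So (13) gives

$$\|A_N\|\le w_N\Big(1+\sum_{j\ge1}(C^2N^{-a/2})^j\Big)=(1+o(1))\,w_N.$$

With (12), this proves (d) and completes the proof of the Theorem. ∎
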